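\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\frakC}{\mathfrak C}
\newcommand{\frakD}{\mathfrak D}
\newcommand{\frakL}{\mathfrak L}
\newcommand{\frakM}{\mathfrak M}
\newcommand{\frakN}{\mathfrak N}
\newcommand{\frakP}{\mathfrak P}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}

\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trd}{trd}

\begin{document}

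\title{Computing automorphic forms on Shimura curves without fundamental domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We give a short proof of Voight's theorem that the Hecke eigenvalues of modular forms on a Shimura curve can be computed, for every totally real base field, level, and even weight. Using Minkowski's theorem, we describe the space of forms by an explicit finite system of linear equations. Each Hecke operator is then obtained from a sum over neighboring ideals. The method needs no fundamental domain, no solution to a word problem, no class group, and no generators of principal ideals.
\end{abstract}

Most algorithms for Hilbert modular forms over a totally real field $F$ begin by transferring the forms to a quaternion algebra. When $[F:\Q]$ is even, the algebra can be taken to be definite, and one computes with Brandt matrices as in the work of Demb\'el\'e \cite{Dembele} and of Demb\'el\'e and Donnelly \cite{DD}. When $[F:\Q]$ is odd, one is led instead to the cohomology of a Shimura curve. Greenberg and Voight \cite{GV} showed how to compute this cohomology when $F$ has strict class number $1$, and Voight \cite{Voight} removed that hypothesis; see also the survey \cite{DV}.

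Voight's method splits the curve into components indexed by the strict class group. On each component it computes a fundamental domain, a presentation of the Fuchsian group, and a solution to the word problem \cite{V-fd}. To apply a Hecke operator, it finds generators of certain principal ideals \cite{KV} and rewrites the resulting units as words. In this article we prove the same theorem without any of these steps.

\begin{theorem}[{Voight \cite[Theorem 1]{Voight}}] \label{main}
Let $F$ be a totally real field of degree $n$, and let $B$ be a quaternion algebra over $F$ of discriminant $\frakD$ that is split at exactly one real place. Let $\frakN$ be an ideal of $\Z_F$ coprime to $\frakD$, and let $k \in (2\Z_{>0})^n$. From these data, an explicit algorithm computes the systems of eigenvalues of the Hecke operators $T_\frakp$ \textup{(}$\frakp \nmid \frakD\frakN$\textup{)} and the Atkin-Lehner operators $W_{\frakp^e}$ \textup{(}$\frakp^e \parallel \frakD\frakN$\textup{)} on the space $S_k^B(\frakN)$ of quaternionic cusp forms of weight $k$ and level $\frakN$.
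\end{theorem}

More precisely, the algorithm halts with one eigenvector $f$ for each system, together with a number field $E_f$ containing all of its eigenvalues. Any desired eigenvalue is then obtained from $f$ by a finite computation.

If $n$ is odd, there is such an algebra with $\frakD=(1)$, and it can be found by search \cite[\S 4]{GV}. The Jacquet-Langlands correspondence \cite{JL} identifies $S_k^B(\frakN)$ with the Hecke module $S_k(\frakN)$ of Hilbert cusp forms. So, as in \cite{Voight}, we obtain the following consequence.

\begin{corollary}
For $F$ of odd degree, any level $\frakN$, and any $k \in (2\Z_{>0})^n$, the systems of Hecke and Atkin-Lehner eigenvalues in $S_k(\frakN)$ are computable.
\end{corollary}

The idea is to work with all right ideals of an Eichler order at once, without choosing representatives for their classes. A modular form gives a cocycle $\varphi(g,I)$, where $g \in B^\times$ and $I$ is an ideal, and the Hecke operators act on $I$ alone. We show that cohomology is unchanged if we keep only the finitely many pairs $(g,I)$ satisfying explicit bounds. A Hecke operator enlarges the bound on $I$ by a known factor, and linear algebra undoes the enlargement.

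The ingredients have a long history. The use of Minkowski's theorem in a division algebra goes back to Hey \cite{Hey}. Chinburg and Stover \cite{CS}, following Lenstra \cite{Lenstra}, made it effective in order to find small generators of $S$-unit groups, and our Lemma \ref{minkowski} is a variant of \cite[Proposition 4.1]{CS}. Proposition \ref{restriction} is a cohomological form of Macbeath's theorem on groups acting on simply connected spaces \cite{Macbeath}. That theorem was applied to $S$-units of the Hurwitz order in \cite{CFHKSSZZ}. The description of automorphic forms by the cohomology of $B^\times$ is also standard; see for instance \cite{GMM}. Closest in spirit is work announced by Lipnowski and Page \cite{LP}, who use covers by balls to build finite simplicial models, with Hecke action, of general compact arithmetic manifolds. What we add is the explicit finite model of Section 2, in which a single radius serves for every Hecke operator, and the short proof that results.

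Other recent work aims at speed. Ba\"{\i}t and Page \cite{BP} compute the cohomology in quasi-linear time, taking a fundamental polygon as input. Hein, Tornar\'{\i}a, and Voight \cite{HTV} use ternary quadratic forms, a method that excludes the case of odd degree and square level. Our aim is only a simple proof: we have not implemented the algorithm, and we expect it to be much slower than these.

Section 1 recalls the definitions and the Eichler-Shimura isomorphism. Section 2 reduces the cohomology and its Hecke operators to finite data. Section 3 lists the steps of the algorithm and completes the proof of Theorem \ref{main}, and Section 4 illustrates the finite sets involved.

\section{An overview of quaternionic modular forms}

In this section we fix notation and express $S_k^B(\frakN)$ as a single cohomology group. General references are \cite{DV,V-book}. If $B \cong \M_2(\Q)$, Theorem \ref{main} is the classical method of modular symbols \cite{Cremona,Stein}. Like \cite{Voight}, we therefore assume that $B$ is a division algebra, which covers every other case.

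Let $v_1,\dots,v_n$ be the real places of $F$, with $B$ split at $v_1$. Choose embeddings $\iota_j:B \to \M_2(\C)$ extending the $v_j$, with $\iota_1(B) \subset \M_2(\R)$. Let $\calO \subset B$ be an Eichler order of level $\frakN$. Let $Y \cong \widehat{B}^\times/\widehat{\calO}^\times$ be the set of locally principal right fractional $\calO$-ideals in $B$. The group
\[ G=B^\times/\Z_F^\times \]
acts on $Y$ by left multiplication, and on $\calH^\pm=\C \setminus \R$ through $\iota_1$. We identify the upper half-plane $\calH$ with $\calH^\pm$ modulo complex conjugation. Then all of $G$ acts on $\calH$ by hyperbolic isometries, some of which may reverse orientation.

Let $B^\times$ act on the left on $V_j=\Sym^{k_j-2}(\C^2) \otimes \det^{1-k_j/2}$ through $\iota_j$, and put
\[ V'=V_2 \otimes \dots \otimes V_n, \qquad V=V_1 \otimes V'. \]
The center $F^\times$ acts trivially. (These are the modules $W_k(\C)$ and $V_k(\C)$ of \cite{Voight}, with $v^g=g^{-1}v$.) The space $S_k^B(\frakN)$ consists of the functions $f:\calH^\pm \times Y \to V'$ that are holomorphic in the first variable and satisfy
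\begin{equation} \label{modular}
f(gz,gI)=\frac{(cz+d)^{k_1}}{(ad-bc)^{k_1/2}}\, g f(z,I)
\quad \text{for $g \in B^\times$, where } \iota_1(g)=\begin{pmatrix} a & b \\ c & d \end{pmatrix}.
\end{equation}

Every operator $T$ that we consider has the form
\begin{equation} \label{hecke}
(Tf)(z,I)=\sum_{J \in T(I)} f(z,J).
\end{equation}
Here $T(I) \subset Y$ is a finite set of ideals that contain $I$ with a fixed index $\ell=\ell(T)$, and $T(gI)=gT(I)$ for $g \in G$. There are three cases.
\begin{itemize}
\item For $\frakp \nmid \frakD\frakN$, the set $T_\frakp(I)$ consists of the $\N\frakp+1$ right $\calO$-modules $J$ with $I \subsetneq J \subsetneq \frakp^{-1}I$. Here $\ell=(\N\frakp)^2$.
\item For $\frakp \nmid \frakD\frakN$, the central operator is given by $\langle\frakp\rangle(I)=\{\frakp^{-1}I\}$. Here $\ell=(\N\frakp)^4$.
\item For $\frakp^e \parallel \frakD\frakN$, we have $W_{\frakp^e}(I)=\{I\frakP^{-1}\}$ and $\ell=(\N\frakp)^{2e}$. The two-sided ideal $\frakP$ equals $\calO$ away from $\frakp$. At $\frakp$ it is generated by a uniformizer of $\calO_\frakp$ if $\frakp \mid \frakD$, and by $\left(\begin{smallmatrix} 0 & 1 \\ \varpi^e & 0 \end{smallmatrix}\right)$ if $\frakp \mid \frakN$. In the latter case $\varpi$ is a uniformizer of $F_\frakp$, and $\calO_\frakp$ is taken to be upper triangular modulo $\frakp^e$.
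\end{itemize}
These operators commute. Since $\frakP^2=\frakp^e\calO$ and $f(z,aI)=f(z,I)$ for $a \in F^\times$, each $W_{\frakp^e}$ has finite order. It is an involution on the forms with trivial central character, but we impose no condition on that character.

A holomorphic function $f:\calH^\pm \to V'$ gives a $V$-valued differential
\[ \binom{z}{1}^{k_1-2} \otimes f(z)\,dz \]
on $\calH^\pm$. Adding its values on the two sheets of $\calH^\pm \to \calH$, we get a closed $1$-form $\eta_f$ on $\calH$. For $f \in S_k^B(\frakN)$, the law (\ref{modular}) gives
\begin{equation} \label{eta}
g^*\eta_{f(\cdot,gI)}=g\,\eta_{f(\cdot,I)}.
\end{equation}

The stabilizer $\Gamma_I \subset G$ of $I \in Y$ is the unit group of the left order of $I$ modulo $\Z_F^\times$. It is a discrete cocompact subgroup of $\PGL_2(\R)$, and we write $\Gamma_I^+$ for its orientation-preserving subgroup. For $\Gamma \subseteq \Gamma_I$, let $S_k(\Gamma)$ be the space of holomorphic functions $\calH^\pm \to V'$ that obey (\ref{modular}), with the ideal suppressed, for $g \in \Gamma$. The Eichler-Shimura theorem \cite[\S 4]{MS}, \cite[Theorem 8.4]{Shimura} states that for $\Gamma=\Gamma_I^+$ the map
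\begin{equation} \label{ES}
S_k(\Gamma) \to H^1(\Gamma,V), \qquad f \mapsto \Bigl(g \mapsto \int_i^{gi} \eta_f\Bigr)
\end{equation}
is an isomorphism. (The two half-planes supply the holomorphic and the antiholomorphic classes.) This map is equivariant for the group $\Gamma_I/\Gamma_I^+$, which has order at most $2$. Taking invariants, we see that (\ref{ES}) is also an isomorphism for $\Gamma=\Gamma_I$.

Now let $G$ act on $\Map(Y,V)$ by $(g\theta)(I)=g\,\theta(g^{-1}I)$, and put
\[ H=H^1(G,\Map(Y,V)). \]
A cocycle is thus a function $\varphi:G \times Y \to V$ with
\begin{equation} \label{cocycle}
\varphi(gh,I)=\varphi(g,I)+g\,\varphi(h,g^{-1}I),
\end{equation}
and the coboundary of $\theta:Y \to V$ is
\begin{equation} \label{coboundary}
(g,I) \mapsto g\,\theta(g^{-1}I)-\theta(I).
\end{equation}
Each operator $T$ is a $G$-endomorphism of $\Map(Y,V)$, so it acts on $H$ by
\begin{equation} \label{heckecocycle}
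(T\varphi)(g,I)=\sum_{J \in T(I)} \varphi(g,J).
\end{equation}

\begin{proposition} \label{SisH}
The formula $\varphi_f(g,I)=\int_i^{gi} \eta_{f(\cdot,I)}$ defines an isomorphism $S_k^B(\frakN) \xrightarrow{\sim} H$ that commutes with every operator $T$.
\end{proposition}

\begin{proof}
By (\ref{eta}), the function $\varphi_f$ satisfies (\ref{cocycle}), and clearly $\varphi_{Tf}=T\varphi_f$. Let $I$ run over representatives for $G \backslash Y$. Evaluation at these ideals identifies $S_k^B(\frakN)$ with $\prod_I S_k(\Gamma_I)$. By Shapiro's lemma, it also identifies $H$ with $\prod_I H^1(\Gamma_I,V)$. Under these identifications, our map is the product of the isomorphisms (\ref{ES}). \qed
\end{proof}

The representatives serve only in this proof, and we never compute them. Since $G$ contains elements of both signs at $v_1$, there is also no eigenspace for complex conjugation to extract.

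\section{The indefinite method with finitely many ideals}

In this section we replace $G \times Y$ by an explicit finite subset.

\subsection{Setup}

Let $d_F$ be the discriminant of $F$, and put
\[ \Delta=d_F^2\,\N(\frakD\frakN). \]
For an integer $m \geq \Delta$, define
\begin{align*}
Y_m &= \{ I \in Y : \calO \subseteq I \text{ and } [I:\calO] \leq m \}, \\
A_m &= \{ (g,I) \in G \times Y : I,\ g^{-1}I \in Y_m \text{ and } \cosh\dist(i,gi)<2\Delta-1 \},
\end{align*}
where $\dist$ is hyperbolic distance. We will see in Section 3 that both sets are finite and can be listed.

Let $Z^1_m$ be the space of functions $\varphi:A_m \to V$ that satisfy (\ref{cocycle}) whenever all three pairs occurring in that equation lie in $A_m$. Let $B^1_m \subseteq Z^1_m$ be the space of functions (\ref{coboundary}) with $\theta:Y_m \to V$. We put
\[ H_m=Z^1_m/B^1_m. \]

\subsection{Covering the upper half-plane}

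Write $B \otimes_\Q \R=\M_2(\R) \times \HH^{n-1}$, using $\iota_1$ for the first factor. For an element $y=(y_j)_j$, let $\|y_1\|^2$ be half the sum of the squares of the entries of $y_1$, and let $\|y_j\|^2=\nrd(y_j)$ for $j>1$. We have the familiar identity
\begin{equation} \label{cosh}
\|y_1\|^2=\lvert\det y_1\rvert \cosh\dist(i,y_1 i) \quad \text{for $y_1 \in \GL_2(\R)$}.
\end{equation}
We measure volumes with the Euclidean form $\sum_j \|y_j\|^2$. Left multiplication by $x \in B^\times$ scales volumes by $\nu(x)^2$, where $\nu(x)=\lvert\N_{F/\Q}(\nrd x)\rvert$.

In a suitable orthonormal basis, the quadratic form $\sum_j \nrd(y_j)$ is diagonal with entries $\pm 1$. Its bilinear form on $B$ is $\frac12 \Tr_{F/\Q} \trd(x\overline{y})$. Since $\calO$ has reduced discriminant $\frakD\frakN$, the Gram determinant of this form on a $\Z$-basis of $\calO$ has absolute value $2^{-4n}d_F^4\N(\frakD\frakN)^2$. Hence
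\begin{equation} \label{covol}
\covol(\calO)=4^{-n}\Delta.
\end{equation}

\begin{lemma} \label{minkowski}
For every $z \in \calH$ and $I \in Y$, there is a nonzero $x \in I$ such that
\[ [I:x\calO]\,\cosh^2\dist(z,xi)<\Delta. \]
\end{lemma}

\begin{proof}
Write $z=hi$ with $h \in \SL_2(\R)$, and regard $h$ as the element $(h,1,\dots,1)$ of $B \otimes_\Q \R$. The lattice $h^{-1}I$ has the same covolume as $I$. Define $t>0$ by $t^{4n}=4^n\covol(I)$. The symmetric convex set $\{y : \|y_j\|<t \text{ for all } j\}$ has volume
\[ (\pi^2t^4/2)^n=(2\pi^2)^n\covol(I)>2^{4n}\covol(I). \]
By Minkowski's theorem, it contains a point $y=h^{-1}x$ with $0 \neq x \in I$. As $B$ is a division algebra, $x$ is invertible, and (\ref{cosh}) gives
\[ \nu(x)^2\cosh^2\dist(z,xi)=\prod_j \|y_j\|^4<4^n\covol(I). \]
Multiply by $\covol(\calO)/\covol(I)$. The left side becomes $[I:x\calO]\cosh^2\dist(z,xi)$, and the right side becomes $\Delta$ by (\ref{covol}). \qed
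\end{proof}

Let $D \subset \calH$ be the open disc with center $i$ and radius $R$, where $\cosh R=\sqrt{\Delta}$. Fix $m \geq \Delta$, and for $I \in Y$ put
\[ P_I=\{x \in G : x^{-1}I \in Y_m\}. \]
Note that $P_{gI}=gP_I$. The element $x$ of Lemma \ref{minkowski} satisfies $x^{-1}I \in Y_\Delta$ and $z \in xD$. Therefore \emph{the discs $xD$ with $x \in P_I$ cover $\calH$}.

Call $x,y \in P_I$ \emph{adjacent} if $xD$ meets $yD$. Since $\cosh 2R=2\Delta-1$, we have
\begin{equation} \label{adjacent}
x,y \in P_I \text{ are adjacent} \iff (x^{-1}y,\,x^{-1}I) \in A_m.
\end{equation}

\subsection{Restricting cocycles}

\begin{proposition} \label{restriction}
For every $m \geq \Delta$, restriction to $A_m$ is an isomorphism $H \xrightarrow{\sim} H_m$.
\end{proposition}

\begin{proof}
A function on $P_I$ that takes equal values at adjacent elements defines a locally constant function on $\calH$. It is therefore constant. We use this observation in both halves of the proof.

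\emph{Injectivity.} Let $\varphi$ be a cocycle on $G \times Y$ whose restriction lies in $B^1_m$. Extending the corresponding function on $Y_m$ by zero and subtracting its coboundary, we may assume that $\varphi$ vanishes on $A_m$. For adjacent $x,y \in P_I$, equations (\ref{cocycle}) and (\ref{adjacent}) give
\[ \varphi(y,I)=\varphi(x,I)+x\,\varphi(x^{-1}y,x^{-1}I)=\varphi(x,I). \]
So $\theta(I)=-\varphi(x,I)$ does not depend on $x \in P_I$. For any $g \in G$ we have $g^{-1}x \in P_{g^{-1}I}$, and hence
\[ \varphi(g,I)=\varphi(x,I)-g\,\varphi(g^{-1}x,g^{-1}I)=g\,\theta(g^{-1}I)-\theta(I). \]
Thus $\varphi$ is a coboundary.

\emph{Surjectivity.} Let $\varphi \in Z^1_m$. For $I \in Y$ and adjacent $x,y \in P_I$, use (\ref{adjacent}) to define
\[ \varphi_I(x,y)=x\,\varphi(x^{-1}y,x^{-1}I). \]
If $x,y,w$ are pairwise adjacent, then (\ref{cocycle}) gives $\varphi_I(x,w)=\varphi_I(x,y)+\varphi_I(y,w)$. Give $V$ the discrete topology. We may then glue the spaces $xD \times V$, for $x \in P_I$, by identifying $(z,v) \in xD \times V$ with $(z,v+\varphi_I(x,y)) \in yD \times V$. The result is a covering space of $\calH$, which has a section because $\calH$ is simply connected. Over the connected set $xD$ this section is a constant $\psi_I(x) \in V$, and
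\begin{equation} \label{primitive}
\psi_I(y)-\psi_I(x)=\varphi_I(x,y) \quad \text{for adjacent $x,y \in P_I$}.
\end{equation}
By the opening observation, (\ref{primitive}) determines $\psi_I$ up to an additive constant. Choose one solution for each $I$. If $I \in Y_m$ then $1 \in P_I$, and we choose the solution with $\psi_I(1)=0$.

For $g \in G$ we have $g\,\varphi_{g^{-1}I}(g^{-1}x,g^{-1}y)=\varphi_I(x,y)$. So $x \mapsto g\,\psi_{g^{-1}I}(g^{-1}x)$ is another solution of (\ref{primitive}), and
\[ \widetilde{\varphi}(g,I)=\psi_I(x)-g\,\psi_{g^{-1}I}(g^{-1}x) \]
does not depend on $x \in P_I$. Computing $\widetilde{\varphi}(g,I)$ at $x$ and $\widetilde{\varphi}(h,g^{-1}I)$ at $g^{-1}x$, we find
\[ \widetilde{\varphi}(g,I)+g\,\widetilde{\varphi}(h,g^{-1}I)=\psi_I(x)-gh\,\psi_{(gh)^{-1}I}\bigl((gh)^{-1}x\bigr)=\widetilde{\varphi}(gh,I). \]
Thus $\widetilde{\varphi}$ is a cocycle on $G \times Y$. Finally, let $(g,I) \in A_m$. Then $1$ and $g$ are adjacent in $P_I$, and $\psi_I(1)=\psi_{g^{-1}I}(1)=0$. Taking $x=g$ gives
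\[ \widetilde{\varphi}(g,I)=\psi_I(g)=\varphi_I(1,g)=\varphi(g,I), \]
so $\widetilde{\varphi}$ extends $\varphi$. \qed
\end{proof}

\subsection{Hecke and Atkin-Lehner operators}

By Propositions \ref{SisH} and \ref{restriction}, we may identify $S_k^B(\frakN)$ with $H_\Delta$.

\begin{corollary} \label{operator}
Let $T$ be one of $T_\frakp$, $\langle\frakp\rangle$, $W_{\frakp^e}$, and let $\ell=\ell(T)$. The restriction map $\rho:H_{\ell\Delta} \to H_\Delta$ is an isomorphism, formula \textup{(\ref{heckecocycle})} defines a linear map $\Sigma_T:H_{\ell\Delta} \to H_\Delta$, and $T$ acts on $H_\Delta$ as $\Sigma_T \circ \rho^{-1}$.
\end{corollary}

\begin{proof}
Let $(g,I) \in A_\Delta$ and $J \in T(I)$. Then $J$ contains $I$ with index $\ell$, and $g^{-1}J$ contains $g^{-1}I$ with index $\ell$. The distance condition involves only $g$, so $(g,J) \in A_{\ell\Delta}$. Hence the restriction of $T\varphi$ to $A_\Delta$ is given by (\ref{heckecocycle}) in terms of the restriction of $\varphi$ to $A_{\ell\Delta}$. All three assertions now follow from Proposition \ref{restriction}, applied with $m=\Delta$ and with $m=\ell\Delta$. \qed
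\end{proof}

\section{Algorithmic methods}

We now check that the objects of Section 2 can be computed, and so prove Theorem \ref{main}. All arithmetic, including the comparison of real numbers, is exact and takes place in $\overline{\Q} \subset \C$. Steps 2--4 are subroutines that depend on an integer $m \geq \Delta$.

\medskip\noindent \textbf{Step 1} (\textsf{Compute the order, the embeddings, and a constant}): Compute a $\Z$-basis for an Eichler order $\calO$ of level $\frakN$ \cite{V-mr}, \cite[\S 4]{GV}. Write $B$ with generators $\alpha,\beta$ such that $\alpha^2=a$, $\beta^2=b$, and $\beta\alpha=-\alpha\beta$, where $a,b \in F^\times$ and $v_1(a)>0$. Take
\[ \iota_j(\alpha)=\begin{pmatrix} \sqrt{v_j(a)} & 0 \\ 0 & -\sqrt{v_j(a)} \end{pmatrix}, \qquad
\iota_j(\beta)=\begin{pmatrix} 0 & 1 \\ v_j(b) & 0 \end{pmatrix}. \]
Then $G$ acts on $V$ by matrices over the number field $K$ generated by the fields $v_j(F)$ and the numbers $\sqrt{v_j(a)}$.

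Search $\Z_F$ for units $u_1,\dots,u_{n-1}$ with $|v_j(u_s)|<1$ for all $j \neq s$. They exist by Dirichlet's theorem. By diagonal dominance, the vectors $(\log|v_j(u_s)|)_j$ form a basis for the hyperplane of vectors in $\R^n$ with sum zero. (Fundamental units would serve equally well.) Put
\[ \Lambda=\max_j \prod_s \max\bigl(|v_j(u_s)|,\,|v_j(u_s)|^{-1}\bigr). \]

\medskip\noindent \textbf{Step 2} (\textsf{List $Y_m$}): For each $t \leq m$, list the $\Z$-lattices $I$ that contain $\calO$ with index $t$; they all lie in $t^{-1}\calO$. Keep those for which $I\calO=I$ and the finite right $\calO$-module $I/tI$ is cyclic. These are exactly the locally principal ones: $I$ agrees with $\calO$ at the primes not dividing $t$, and Nakayama's lemma applies at the others.

\medskip\noindent \textbf{Step 3} (\textsf{List $A_m$}): For each $I \in Y_m$, list the finitely many nonzero $x \in I$ with
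\begin{equation} \label{box}
\|x_j\|^2 \leq 2\Delta\Lambda m \quad \text{for all $j$}.
\end{equation}
Keep those for which $(x,I) \in A_m$, using (\ref{cosh}) to test the distance. Identify $x$ with $y$ when $x^{-1}y \in \Z_F^\times$.

To see that nothing is missed, let $x \in B^\times$ represent a pair $(x,I) \in A_m$. Since $x^{-1}I \in Y_m$, we have $x \in I$ and
\[ \nu(x)^2=[I:x\calO]/[I:\calO] \leq m. \]
The vector $\bigl(\log|v_j(\nrd x)|-\frac1n\log\nu(x)\bigr)_j$ has sum zero. Multiplying $x$ by $u_s$ adds $2(\log|v_j(u_s)|)_j$ to it. So we may assume that it is a combination of these $n-1$ vectors with coefficients in $[-\frac12,\frac12]$. Then
\[ |v_j(\nrd x)| \leq \Lambda\,\nu(x)^{1/n} \leq \Lambda m \quad \text{for all $j$}. \]
This gives (\ref{box}) directly for $j>1$, and by (\ref{cosh}) for $j=1$.

\medskip\noindent \textbf{Step 4} (\textsf{Compute $H_m$}): The space $Z^1_m$ is the kernel, and $B^1_m$ the image, of an explicit finite matrix over $K$, given by (\ref{cocycle}) and (\ref{coboundary}) respectively. Compute a basis over $K$ for the quotient $H_m$. The basis for $H_\Delta$ is fixed once and for all.

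\medskip\noindent \textbf{Step 5} (\textsf{Compute the matrix of an operator}): Given $T$, list $T(I)$ for each $I \in Y_\Delta$. For $T_\frakp$ this is a search in the finite module $\frakp^{-1}I/I$. For $W_{\frakp^e}$ use
\[ \frakP^{-1}=\{x \in \frakp^{-e}\calO : \trd(x\calO) \subseteq \Z_F\}, \]
which holds because the trace dual of $\calO$ contains $\calO$ and agrees with $\frakP^{-1} \subseteq \frakp^{-e}\calO$ at $\frakp$. Run Steps 2--4 with $m=\ell(T)\Delta$, and return the matrix of $\Sigma_T \circ \rho^{-1}$. By Corollary \ref{operator}, this is the matrix of $T$ on $S_k^B(\frakN)$ in the fixed basis. Its entries lie in $K$.

\medskip\noindent \textbf{Step 6} (\textsf{Decompose into eigenspaces}): There are infinitely many operators, so we need to know when to stop. For this purpose only, we use the theory of newforms, in the following form \cite{Casselman,JL,Miyake}. There is a set of automorphic representations $\pi$, each with an ideal $\frakC_\pi$, such that for every level $\frakM$ coprime to $\frakD$ we have
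\[ S_k^B(\frakM)=\bigoplus_\pi S_\pi(\frakM), \qquad
\dim S_\pi(\frakM)=\#\{\frakL : \frakC_\pi \mid \frakL \mid \frakM\}. \]
Moreover, the nonzero spaces $S_\pi(\frakM)$ are exactly the simultaneous eigenspaces of the operators $T_\frakp$ and $\langle\frakp\rangle$ with $\frakp \nmid \frakD\frakM$. By M\"obius inversion, the number of these eigenspaces at level $\frakN$ is
\[ r=\#\{\pi : \frakC_\pi \mid \frakN\}=\sum_{\frakM \mid \frakN} \mu(\frakN/\frakM)\dim S_k^B(\frakM). \]

Compute $r$ by running Steps 1--4 at each level $\frakM \mid \frakN$. Then compute $T_\frakp$ and $\langle\frakp\rangle$ for primes $\frakp \nmid \frakD\frakN$ of increasing norm, until they have $r$ simultaneous eigenspaces over $\overline{\Q}$. This happens after finitely many primes. The eigenspaces are then the $S_\pi(\frakN)$, so every $T_\frakp$ acts on each of them as a scalar.

Split these spaces further under the finitely many operators $W_{\frakp^e}$, which commute and have finite order. Choose a nonzero vector $f$ with algebraic coordinates in each resulting space, and let $E_f$ be the field generated over $K$ by those coordinates. Each $f$ is an eigenvector for all the operators, and every system of eigenvalues occurs for some $f$. The eigenvalue of any $T$ on $f$ is found by applying the matrix of Step 5, and so it lies in $E_f$.

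\medskip Theorem \ref{main} is now proved. \qed

\begin{remark}
The proof of Proposition \ref{restriction} uses only that $Y_m$ contains $Y_\Delta$. In Step 5, one may therefore replace $Y_{\ell\Delta}$ by the union of $Y_\Delta$ and the sets $T(I)$ for $I \in Y_\Delta$. The same proof also applies to any $G$-module in place of $V$, for instance to $\Z$ or to a finite field.
\end{remark}

\section{Examples}

We describe the finite sets in two cases, to indicate their shape and size.

First let $F=\Q$, $a=3$, $b=-1$, and $\frakN=(1)$, so that $\frakD=(6)$ and $\Delta=6$. The index of $\calO$ in a locally principal ideal is a square. Hence $Y_6=\{\calO,\frakP^{-1}\}$, where $\frakP$ is the two-sided prime of $\calO$ above $2$. For $x=p+q\alpha+s\beta+t\alpha\beta$, the distance condition reads
\[ p^2+3q^2+s^2+3t^2<11\,|p^2-3q^2+s^2-3t^2|. \]
The set $A_6$ consists of the following pairs, with $x$ taken up to sign and subject to this inequality: the pairs $(x,\calO)$ with $x \in \calO$ and $\lvert\nrd x\rvert \in \{1,2\}$, and the pairs $(x,\frakP^{-1})$ with $x \in \frakP^{-1}$ and $\lvert\nrd x\rvert \in \{1,\frac12\}$.

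Next take the cubic field of discriminant $2057$ treated in \cite[\S 4]{Voight}, with $\frakD=\frakN=(1)$. Here $\Delta=2057^2$, so $Y_\Delta$ contains every ideal in $Y$ that contains $\calO$ with index at most $4231249$. The fundamental domain method needs only two groups with nine generators each. The shorter proof thus comes at the cost of a much larger linear system.

\end{document}
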